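# A power-saving error term for uniform random antichains in $[0,1]^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a_n$ be the probability that $n$ independent uniform points of $[0,1]^d$ form an antichain. Elvey Price and Park proved that $\log a_n=-\frac n{d-1}\log n+\beta_dn+o(n)$. For every $d\ge3$ we reduce the error to $n^{1-\frac1{d-1}+o(1)}$. In particular, the number of intervals in the weak Bruhat order is determined up to a factor $\exp(n^{1/2+o(1)})$. We obtain the same error term for samples with no chain of length $K+1$, prove the conjecture of Elvey Price and Park on such samples, and give a polynomial rate in their limit shape theorem.

## 1. Introduction

Write $x\prec y$ if $x_i<y_i$ for every $i$. Chains and antichains in $\mathbb R^d$ refer to this order. Fix $d\ge3$, and let $a_{n,K}$ be the probability that $n$ independent uniform points of $[0,1]^d$ contain no chain of $K+1$ points. Elvey Price and Park [EP, Theorem 1.1] showed that the antichain probability $a_n=a_{n,1}$ satisfies
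$$\log a_n=-\frac n{d-1}\log n+\beta_dn+o(n)\tag{1.1}$$
for a finite constant $\beta_d$. Our main result gives a power saving, for every $K$.

**Theorem 1.1.** *For every $K\ge1$ and $\delta>0$,*
$$\log a_{n,K}=-\frac n{d-1}\log n+\Big(\beta_d+\frac d{d-1}\log K\Big)n+O\big(n^{1-\frac1{d-1}+\delta}\big).$$

Question 6.8 of [EP] asks whether the remainder in (1.1) is $O(\sqrt n)$ when $d=3$. Theorem 1.1 gives this bound up to a factor $n^{o(1)}$, which we have not been able to remove.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put $\mathcal S_d=\{x\in(0,1)^d:\sum_i\Phi^{-1}(x_i)=0\}$. Let $A_n$ be the sample conditioned to be an antichain. By [EP, Theorem 1.2], $A_n$ converges to $\overline{\mathcal S_d}$ in the Hausdorff distance $d_{\rm H}$. We obtain a rate.

**Theorem 1.2.** *Fix $\delta>0$ and a compact set $\mathcal K\subset(0,1)^d$. Outside an event whose probability decays faster than any power of $n$,*
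$$d_{\rm H}(A_n,\overline{\mathcal S_d})\le n^{-\frac1{d(d-1)^2}+\delta},$$
*and every point of $A_n\cap\mathcal K$ is within $n^{-1/(d-1)^2+\delta}$ of $\mathcal S_d$.*

### 1.1. Related results and applications

The number of $d$-dimensional permutations of size $n$ avoiding the increasing pattern of size $K+1$ is $(n!)^{d-1}a_{n,K}$. It was determined up to $e^{O(n)}$ in [CK, GP]; see also [Bri]. For $d=3$ and $K=1$ it counts intervals in the weak Bruhat order, studied in [HP, BCHHLM]. To our knowledge, (1.1) was the best available estimate. Section 7 gives the consequences for permutations, including a proof of [EP, Conjecture 6.11].

The Gaussian coordinates and the description of antichains by Lipschitz heights come from [EP]. That paper credits Kenyon with identifying the surface tension for $d=3$. Quantitative estimates for other particle systems in slowly varying potentials appear in [JLM].

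Several of our tools adapt known ideas. Lemma 3.1 is a version for antichains of Sheffield's cluster swapping [Sh] and of the cell transfer of Lam and Pylyavskyy [LP]. Sheffield also used swapping to prove log-concavity of heights. The passage from supermodularity to concavity is the principle behind L-convexity [Mu]. The pair of opposite deformations in Lemma 4.2 follows Pfister's proof of the Mermin–Wagner theorem [Pf]. The alternating sum (4.2) is of Kikuchi's type [Ki], and the hinge representation in Lemma 4.3 is as in [Bre].

### 1.2. Setting and proof strategy

Put $D=d-1$. For an absolutely continuous intensity $\lambda$ and a set $W\subset\mathbb R^d$ of finite measure, define the *free energy*
$$F(W;\lambda)=\log\sum_{k\ge0}\frac1{k!}\lambda^{\otimes k}\{(x_1,\dots,x_k)\in W^k\text{ forming an antichain}\}.$$
The *weight* of a family of antichains is its contribution to this sum. Normalizing the weights gives a law $\mathbb P_W$. We ignore null sets and omit $\lambda$ when it is clear. Let $G(t)$ be the free energy of the unit cube at constant intensity $t$, and put
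$$\varepsilon=t^{-1/d},\qquad L=\log(1/\varepsilon).$$

Applying $\Phi^{-1}$ to each coordinate gives *Gaussian coordinates*, with intensity $\lambda(g)=t\prod_i\varphi(g_i)$. Let $\mathbf e=d^{-1/2}(1,\dots,1)$ and $E=\mathbf e^\perp$. Write points as $u+h\mathbf e$, with floor position $u\in E$ and height $h$. Then $u'+h'\mathbf e\prec u+h\mathbf e$ exactly when $h-h'>\mathcal L(u-u')$, where $\mathcal L(u)=-\sqrt d\min_iu_i$. The function $\mathcal L$ is subadditive and comparable to $|u|$ [EP, Section 3.1].

A *wall* is a function $f:E\to\mathbb R$ with $f(u)-f(u')\le\mathcal L(u-u')$. Equivalently, its subgraph is a down-set. For walls $f\le g$, the *band* $[f,g]$ is the set between their graphs. A nonempty antichain $A=\{u_k+h_k\mathbf e\}$ lies on both of the walls
$$h_A^-(u)=\max_k\big(h_k-\mathcal L(u_k-u)\big),\qquad h_A^+(u)=\min_k\big(h_k+\mathcal L(u-u_k)\big),$$
and the points between them are incomparable with $A$. The box $[-L,L]^d$ is the band with walls $g_\square(u)=\sqrt dL-\mathcal L(-u)$ and $f_\square=\min(g_\square,\mathcal L-\sqrt dL)$. For $A$ in this box, put $h_A=\max(h_A^-,f_\square)$.

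The local spacing is $\ell(u)=\lambda(u)^{-1/d}=\sqrt{2\pi}\,\varepsilon e^{|u|^2/2d}$. Define a Gaussian measure on $E$, independent of $t$, and an energy by
$$dm=(\varepsilon/\ell)^D\,du,\qquad\mathcal Q(\psi)=\int J_\psi\,dm,\qquad J_\psi=|\nabla\psi|^2+\min(\psi^2,1).$$
Both theorems follow from the next statement.

**Proposition 1.3.** *There is $\kappa>0$ such that the following hold for all $\delta>0$, $K\ge1$ and sufficiently large $t$.*

1. *$G(t)\le\kappa t^{D/d}+\varepsilon^{1-D-\delta}$.*
2. *There are disjoint sets $S_1,\dots,S_K\subset[0,1]^d$ such that, at each intensity $t'\in[t/2,2t]$, we have $F(S_j;t')\ge\kappa t'^{D/d}-\varepsilon^{1-D-\delta}$, and the number of points under $\mathbb P_{S_j}$ has variance at most its mean.*
3. *In Gaussian coordinates, apart from a family of weight at most $\exp(G(t)-\varepsilon^{1-D-\delta})$, every antichain $A\subset[-L,L]^d$ satisfies $\|h_A-\psi\|_\infty\le C\sqrt\varepsilon$ for some wall $\psi$ with $\mathcal Q(\psi)\le\varepsilon^{1-3\delta}$.*

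The proof in [EP] cuts the floor into independent tiles. In units of the local spacing, tiles of side $R$ lose a fraction $1/R$ of the free energy at their boundaries. We use the inequalities of Section 3 to show, in Section 4, that these losses cancel in an alternating sum. For an antichain confined to a slab of thickness $H$, the remaining error is $H^2/R^2$.

We must then show that the confinement is cheap. Sections 5 and 6 set up an induction for this purpose. A bound on the cost of confinement gives a bound on height fluctuations, which in turn gives a better bound on the cost of confinement.

Constants $c,C>0$ may change from line to line and depend on the fixed parameters, but not on $t$ or on any length scale.

## 2. From the free energy to the main theorems

In this section we assume Proposition 1.3.

### 2.1. The counting estimate

*Proof of Theorem 1.1.* Put
$$\Psi(n)=n\log n-n+\min_{t>0}\big(K\kappa t^{D/d}-n\log t\big)=-\frac nD\log n+\Big(\frac1D+\frac dD\log\frac{DK\kappa}d\Big)n.$$
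Let $t$ be the minimizer, so that $K\kappa t^{D/d}=nd/D$ and $\varepsilon^{-D}\asymp n$. A set with no chain of $K+1$ points is a union of $K$ antichains. Hence $a_{n,K}t^n/n!\le e^{KG(t)}$, and part 1 gives $\log a_{n,K}\le\Psi(n)+O(n^{1-1/D+\delta})$.

For the lower bound, take independent antichains in $S_1,\dots,S_K$. Their union determines them and has no chain of $K+1$ points. The function $\Xi(y)=\sum_jF(S_j;te^y)$ is convex and equals $\frac dDne^{yD/d}+o(n)$ for $|y|\le\log2$. Its derivative is the mean number of points, so we can choose $y$ to make this mean $n+3\sqrt n$.

By Chebyshev's inequality, some size $N\in[n,n+6\sqrt n]$ then has probability at least $c/\sqrt n$. Therefore
$$\log a_{n,K}\ge\log a_{N,K}\ge\log N!+\Xi(y)-N\log(te^y)-O(\log n)\ge\Psi(N)-O(n^{1-1/D+\delta}).$$
Finally, $\Psi(N)-\Psi(n)=O(\sqrt n\log n)$, and (1.1) identifies the linear coefficient for $K=1$ with $\beta_d$. ∎

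### 2.2. The rate of convergence to the shape

*Proof of Theorem 1.2.* Take $t$ as above with $K=1$. Antichains of size $n$ have weight at least $\exp(G(t)-\varepsilon^{1-D-\delta/2})$. Conditioning on ranks does not change the law of the sorted coordinates, so the sample leaves $[-L,L]^d$ with probability $O(ne^{-L^2/2})$. We may therefore assume that part 3 provides a wall $\psi$.

Put $r(u)=\varepsilon^{1/D-4\delta}e^{|u|^2/2d}$, and suppose $r(u)\le L^{-2}$. Let $b=\min(|\psi(u)|,1/L)$. Then $|\psi|\ge b/2$ on a ball of radius $cb$. Apply the Sobolev inequality to $\min(|\psi|,1)$ on the ball of radius $1/L$ about $u$, with an exponent just below the critical one. This gives
$$b^{D+\delta}\le L^Ce^{D|u|^2/2d}\mathcal Q(\psi).$$
Hence $|h_A(u)|\le r(u)$. As $\delta$ is arbitrary, the assertion about $\mathcal K$ follows.

In this region $h_A=h_A^-$. Along the segment from $u$ to the floor position that attains the maximum in $h_A^-(u)$, the wall rises at rate at least $c$. So if $r(u)\le L^{-3}$, there is a sample point within $Cr(u)$ of $u$.

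Now put $\sigma=\varepsilon^{1/(dD)}=e^{-T^2/2}$ and take $y\in\mathcal S_d$. Truncate the coordinates of $\Phi^{-1}(y)$ to $[-T,T]$, and restore a zero sum by moving one truncated coordinate outward. The resulting $u\in E$ satisfies $|\Phi(u)-y|\le C\sigma$ and $|u|^2\le dDT^2$, so $r(u)\le\varepsilon^{-4\delta}\sigma$. Thus every point of $\mathcal S_d$ is within $C\varepsilon^{-4\delta}\sigma$ of the sample.

Conversely, for a sample point $x$, the line $x+\mathbb R\mathbf e$ meets $\mathcal S_d$ at some $y$. A sample point near $y$ is incomparable with $x$, which forces $|x-y|\le C\varepsilon^{-4\delta}\sigma$. ∎

## 3. Exact inequalities for bands

We use four elementary facts.

* **(F1)** $F$ is increasing and subadditive in the set, and additive over mutually incomparable sets. Also $|F(W)-F(W')|\le\lambda(W\triangle W')$.
* **(F2)** $F$ is invariant under increasing changes of the individual coordinates. A box with a product intensity of mass $v$ therefore has $F=G(v)$. By (1.1), $G(v)\le Cv^{D/d}$, and $G(v)\ge cv^{D/d}$ for $v\ge1$.
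* **(F3)** $F$ is convex in $\log\lambda$, and $F(W;e^\sigma\lambda)\ge F(W;\lambda)+\mathbb E_W\sum_{x\in A}\sigma(x)$.
* **(F4)** Given the points outside $V\subset W$, the points in $V$ have law $\mathbb P_{V'}$, where $V'$ is the part of $V$ incomparable with them. By (F3), their mean number is at most $F(V;e\lambda)$.

We call the description by $u$ and $h$ the *diagonal frame*. We also use the *vertical frame*, in which the height is $x_d$ and walls are nonincreasing functions on a box in $\mathbb R^D$. In both frames, walls are preserved by maxima, minima, averages and translations. These operations act on bands wall by wall. We write $W|_V$ for the part of $W$ over a floor set $V$.

### 3.1. Exchanging components

**Lemma 3.1.** *For bands $W_1,W_2$ over a common floor set, and any intensity,*
$$F(W_1)+F(W_2)\le F(W_1\vee W_2)+F(W_1\wedge W_2).$$

*Proof.* Take antichains $A_i\subset W_i=[f_i,g_i]$, and consider the comparability graph of their union. There is no chain of three points, so each non-isolated point is *upper* (above all its neighbours) or *lower*. In each component, the upper points belong to one $A_i$ and the lower points to the other.

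Call a point *forced* if it is not in $W_1\cap W_2$. A forced point of $W_i$ lies above $g_j$ or below $f_j$, where $j\ne i$. In the first case it is upper or isolated and lies in $W_1\vee W_2$. In the second it is lower or isolated and lies in $W_1\wedge W_2$. Unforced points lie in both of these bands.

In components containing a forced point, send upper points to $W_1\vee W_2$, lower points to $W_1\wedge W_2$, and an isolated point to the band containing it. In the other components, send $A_1$ to $W_1\vee W_2$ and $A_2$ to $W_1\wedge W_2$. This gives two antichains with the same union. The map is injective, because a forced point determines how its component was divided between $A_1$ and $A_2$. The weight depends only on the union, so the inequality follows. ∎

**Lemma 3.2.** *In the vertical frame, let $W_i=[f_i,g_i]$ be bands over floor boxes that contain a closed box $B$. Split the rest of the two floor boxes into sets $O$ and $O'$. Suppose that:*

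* *$g_2\le f_1$ wherever a monotone segment from $O$ enters $B$;*
* *$g_1\le f_2$ wherever a monotone segment from $O'$ enters $B$;*
* *no point of $W_1\cup W_2$ over $O$ is comparable with one over $O'$.*

*Let $W^\vee$ equal $W_1,\ W_1\vee W_2,\ W_2$ over $O,B,O'$ respectively, and let $W^\wedge$ equal $W_2,\ W_1\wedge W_2,\ W_1$. Then $F(W_1)+F(W_2)\le F(W^\vee)+F(W^\wedge)$.*

*Proof.* Fix the points of both antichains that are not over $B$. The remaining available sets are bands over $B$. Apply Lemma 3.1 to them.

A fixed point of $W_1$ over $O$ is compatible with the resulting upper band. Indeed, that band has a lower wall at least as high as the first band's, and the first hypothesis shows that no point of $W_2|_B$ dominates the fixed point. The other three cases are symmetric. The last hypothesis makes the fixed points compatible with each other. Now sum over the fixed points. ∎

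### 3.2. Concavity

Suppose that $f_1-f_2$ and $g_1-g_2$ take values in $[a-b,a+b]$. A *fold* replaces $W_1,W_2$ by
$$(W_1-\tfrac a2)\vee(W_2+\tfrac a2),\qquad(W_1-\tfrac a2)\wedge(W_2+\tfrac a2).$$
It preserves $f_1+f_2$ and $g_1+g_2$, and the new differences lie in $[0,b]$. Repeated folds therefore make both bands converge geometrically to their average.

**Lemma 3.3.** *For a constant intensity and a bounded floor set, $F([f,g])$ is a concave function of the pair of bounded walls $f\le g$.*

*Proof.* By Lemma 3.1 and translation invariance, a fold does not decrease $F(W_1)+F(W_2)$. The continuity in (F1) gives midpoint concavity, and then concavity. ∎

In the vertical frame, multiplying the walls by $s$ is equivalent to multiplying the intensity by $s$. Hence $s\mapsto F(W;s\lambda)$ is concave. Its second derivative at $s=1$ is $\operatorname{Var}|A|-\mathbb E|A|$, so
$$\operatorname{Var}_W|A|\le\mathbb E_W|A|,\qquad G(t')\le(t'/t)\,G(t)\quad\text{for }t'\ge t.\tag{3.1}$$

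Next let $T_\xi$ replace $x_1$ by $x_1+\xi(x_1)$, where $|\xi'|\le\frac12$. A bounded vertical band $S$ over a box is also a band with $x_1$ as its height. If $f$ is one of its walls in that description, the corresponding wall of $T_{\pm\xi}S$ is $f\pm\xi(f)$. Lemma 3.3 and (F3) give
$$\mathbb E_S\sum_{x\in A}\log\big(1-\xi'(x_1)^2\big)\le F(T_\xi S)+F(T_{-\xi}S)-2F(S)\le0.\tag{3.2}$$

### 3.3. Flat slabs

Use Lebesgue intensity and either frame. Let $\nu$ range over a compact subset of $(0,\infty)^d$, normalized to have inner product $1$ with the height direction. Consider the slab $\{0\le\langle\nu,x\rangle\le H\}$ with $H\ge1$.

Comparable points of the slab are at distance $O(H)$. By (F2), the part over a cube of side $H$ has $F=O(H^D)$. So cutting the floor changes $F$ by $O(H)$ per unit area of the cut, and the free energy per unit floor area has a limit. Call the limit $q(H)$ when $\nu=\mathbf e$ in the diagonal frame. The function $q$ is positive and increasing. It is concave by Lemma 3.3 and bounded by (F2). Put $q_\infty=\sup q$.

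Let $\Pi(\nu)=\sqrt d\,(\prod_i\nu_i)^{1/d}$. The map $x_i\mapsto\sqrt d\,\nu_ix_i/\Pi(\nu)$ preserves volume and sends the slab to $\{0\le h\le H/\Pi(\nu)\}$. Hence, over a box $B$ with sides at most $N$, where $N\ge H$,
$$F=\Pi(\nu)\,q\big(H/\Pi(\nu)\big)\,|B|+O(HN^{D-1}).\tag{3.3}$$
Define
$$p(s)=q_\infty\sqrt d\,\prod_{i=1}^D|s_i|^{1/d},\qquad\kappa=q_\infty\,m(E).$$
Thus $p(s)$ is the free energy per unit area of a very thick slab of slope $s$ in the vertical frame. The cost of confinement is measured by the statement
$$q_\infty-q(H)=O(H^{-\alpha}).\tag{H$_\alpha$}$$

**Lemma 3.4.** *Statement $(\mathrm H_1)$ holds.*

*Proof.* Fix $H'\ge H\ge1$, and work over a cube in $E$ of side $N\to\infty$. Each antichain in $[0,H']$ lies on the wall $\max(h_A^-,0)$. Round this wall to multiples of $H$ on a grid of mesh $H$. There are at most $\exp(C(N/H)^D)$ outcomes. The infimum and supremum of the walls with the heaviest outcome form a band of thickness at most $CH$ over the cube, with
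$$F\ge\big(q(H')-CH^{-D}-o(1)\big)N^D.$$

Translating the walls by $O(\sqrt N)$ changes $F$ by $o(N^D)$. By Lemma 3.3, the bound persists after averaging over translations in a cube of side $\sqrt N$. The averaged walls have gradient $O(H'/\sqrt N)$. So, over all but a vanishing fraction of the subcubes of side $N^{1/4}$, the averaged band fits in a horizontal slab of thickness $CH+1$. Thus $q(H')\le q(CH+1)+CH^{-D}$. Let $H'\to\infty$. ∎

From now on $H\ge H_0$, where $H_0$ is a large constant.

**Lemma 3.5.** *In the diagonal frame, let $\langle s,u\rangle$ be any linear wall. Over a cube of side $N\ge H$, the slab of thickness $H$ above this wall satisfies*
$$F\le\big(q(H)-c|s|^2+CH/N\big)N^D.$$

*Proof.* Write $F_s$ for this free energy. By Lemma 3.3, $F_s\le2F_{s/2}-F_0$, and (3.3) applies uniformly to both terms on the right. The strict concavity of the logarithm gives $\Pi:=\Pi(\mathbf e-s/2)\le1-c|s|^2$. Since $q$ is concave,
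$$2\Pi\,q(H/\Pi)-q(H)\le q(H)-2(1-\Pi)\big(q(H)-Hq'(H)\big),$$
where $q'$ is the right derivative. Finally, $q(H)-Hq'(H)\to q_\infty>0$. ∎

## 4. Asymptotic results on curved slabs

In this section we use the vertical frame and Lebesgue intensity, and we assume $(\mathrm H_\alpha)$. Fix a grid of floor cubes of side $R$, with $R/H$ larger than a suitable constant, and put
$$\omega=H^2/R^2+H^{-\alpha}.$$
For a cube $Q$, let $Q^*$ be the concentric cube of side $30R$. Put $k_0=D+3$. Call a wall $\psi$ *regular at $Q$* if $\nabla\psi\in[-2,-\frac12]^D$ on $Q^*$ and
$$\theta_Q:=\sum_{k=2}^{k_0+2}R^{k-1}\sup_{Q^*}|\nabla^k\psi|$$
is smaller than a suitable constant.

**Proposition 4.1.** *Let $U$ be a bounded set that meets each grid cube in a box or not at all. Let $\mathcal C$ be the set of cubes that it meets, and let $\psi$ be regular at each of them. Then*
$$\Big|F\big([\psi,\psi+H]|_U\big)-\int_Up(\nabla\psi)\Big|\le CR^D\Big(\sum_{Q\in\mathcal C}(\theta_Q^2+\omega)+\sum_{Q\in\mathcal C,\ Q^*\not\subset U}\Big(\theta_Q+\frac HR\Big)\Big).$$

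We call the cubes in the last sum *boundary cubes*, and the other cubes of $\mathcal C$ *interior*. For the proof, replace the slab by the band
$$S=\big[\psi,\ \psi+(H-\tfrac14\operatorname{dist}(\cdot,U))_+\big].$$
This changes $F$ by $O(HR^{D-1})$ per boundary cube.

### 4.1. Cancelling the cost of a cut

Fix a box $V$ in the coordinates $x_2,\dots,x_D$, and put $\Gamma(a,b)=F(S|_{[a,b]\times V})$.

**Lemma 4.2.** *Let $a_1\le a_2$ and $a_2+R/2\le a_3\le a_4$. Let $M$ be the number of cubes of $\mathcal C$ within distance $R$ of $[a_2,a_2+R/2]\times V$. Then*
$$|\Gamma(a_1,a_4)+\Gamma(a_2,a_3)-\Gamma(a_1,a_3)-\Gamma(a_2,a_4)|\le CMH^2R^{D-2}.\tag{4.1}$$
*The same holds at any constant intensity in $[\frac12,2]$.*

*Proof.* Put $b_1=a_2+R/8$ and $b_2=a_2+3R/8$. Choose $\xi$ supported in $[a_2,a_2+R/2]$, nonnegative on the left half and nonpositive on the right half, with $|\xi'|\le CH/R$. Require $\xi=4H$ within distance $4H$ of $b_1$, and $\xi=-4H$ within distance $4H$ of $b_2$.

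Moving a band to the right raises its walls. So the maximum and minimum of $T_\xi S$ and $T_{-\xi}S$ are $T_{|\xi|}S$ and $T_{-|\xi|}S$. Near every point where $S$ has positive thickness, $\partial_1\psi\le-\frac12$. Hence $T_\xi S$ lies above $T_{-\xi}S$ at $x_1=b_1$ and below it at $x_1=b_2$. For the same reason, their points with $x_1<b_1$ are incomparable with their points with $x_1>b_2$.

Let $S_1,S_2$ be the parts of $S$ over $I_1\times V$ and $I_2\times V$, where both intervals contain $[a_2,a_3]$. Let $S_3,S_4$ be obtained by exchanging the right endpoints. Lemma 3.2, with $B=[b_1,b_2]\times V$, gives for both choices of sign
$$F(T_{\pm\xi}S_1)+F(T_{\mp\xi}S_2)\le F(T_{\pm|\xi|}S_3)+F(T_{\mp|\xi|}S_4).$$
Add the two inequalities and apply (3.2) on each side. By (F4) and (F2), the mean number of points over the support of $\xi$ is at most $CMR^D$. Thus
$$F(S_1)+F(S_2)\le F(S_3)+F(S_4)+CMH^2R^{D-2}.$$
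The roles of the two pairs can be reversed, which proves (4.1). ∎

Let $I_j$ be consecutive intervals of length $R$. By (4.1), adding $I_{j+1}$ to all the preceding intervals increases $F$ by nearly as much as adding it to $I_j$ alone. So $F(S)$ is approximated by $\sum_j\big(\Gamma(I_j\cup I_{j+1})-\Gamma(I_j)\big)$. Repeat this in each coordinate, and average over translations of the intervals. We obtain
$$F(S)=R^{-D}\int_{\mathbb R^D}{\sum_B}^{\pm}F(S|_{a+B})\,da+O\big(|\mathcal C|H^2R^{D-2}\big).\tag{4.2}$$
Here $B$ runs over the $2^D$ boxes centred at $0$ with sides in $\{R,2R\}$, and each side of length $R$ contributes a factor $-1$. Note that $\sum_B^\pm|B|=R^D$.

### 4.2. One-box estimates

For such a box, put $F_B(\psi)=F([\psi,\psi+H]|_B)$. Let $P_s(x)=\langle s,x\rangle$ for $s\in[-2,-\frac12]^D$, and let
$$\|v\|=\sum_{k=1}^{k_0}R^{k-1}\sup_{[-R,R]^D}|\nabla^kv|.$$

**Lemma 4.3.** *There is a linear functional $\pi$, continuous in the uniform norm and vanishing on even functions, such that for $\|v\|\le c$,*
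$$0\le F_B(P_s)+\pi(v)-F_B(P_s+v)\le CR^D\big(\|v\|^2+H^2/R^2\big).$$

*Proof.* On functions $v$ with small Lipschitz constant, $F_B(P_s+v)$ is concave. It is Lipschitz in the uniform norm by (F1). Central symmetry shows that it is invariant under $v(x)\mapsto-v(-x)$. It therefore has a supergradient $\pi$ at $0$ with the same invariance, and this $\pi$ vanishes on even functions. Let $b(v)$ be the expression to be bounded. Then $b$ is convex, nonnegative, and unchanged by adding constants to $v$.

*Linear functions.* Let $\gamma(a,\mu)$ be the free energy of the slab above $P_s$ when the first side of $B$ has length $a$ and the intensity is $\mu$. Let $a_0$ be the actual length of that side. By (4.1) and translation invariance, every symmetric second difference of $\gamma(\cdot,\mu)$ on $[a_0/2,2a_0]$ is $O(H^2R^{D-2})$. A bounded function with this property is within $O(H^2R^{D-2})$ of its chord. By (F4), the slope of the chord is $CR^{D-1}$-Lipschitz in $\mu$.

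Multiplying $s_1$ by $1\pm\theta$ is equivalent to taking $a=a_0(1\pm\theta)$ and $\mu=\mu_\pm:=1/(1\pm\theta)$. The preceding remarks give
$$\sum_\pm\gamma\big(a_0(1\pm\theta),\mu_\pm\big)\ge\sum_\pm\gamma(a_0,\mu_\pm)-CR^D(\theta^2+H^2/R^2).$$
Since $\mu_+\mu_-\ge1$, (F3) shows that the sum on the right is at least $2\gamma(a_0,1)$. This bounds $b(v)+b(-v)$ for $v=\theta s_1x_1$. By convexity, the required bound holds for all linear $v$.

*General functions.* Lemma 3.1 gives $b(v\vee0)+b(v\wedge0)\le b(v)$. So $b\le CR^D(\theta^2+H^2/R^2)$ on the hinge functions $\pm\theta(\langle y,x\rangle-a)_+$ with $|y|=1$.

Rescale to $R=1$ and extend $v-v(0)$ to a periodic function of comparable $C^{k_0}$ norm. Then $\sum_k|k|^2|\hat v(k)|\le C\|v\|$. By Taylor's formula in one variable, the $k$th Fourier mode equals, on $B$, a constant plus an integral of hinges of total mass $O(|k|^2)$. Thus $v$ is a constant plus an average of hinges with $\theta=C\|v\|$. Jensen's inequality completes the proof. ∎

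*Proof of Proposition 4.1.* By (4.2), it suffices to bound $R^{-D}\int\Delta(a)\,da$, where
$$\Delta(a)={\sum_B}^\pm\Big(F(S|_{a+B})-\int_{U\cap(a+B)}p(\nabla\psi)\Big).$$

*A crude bound.* Suppose $a+[-R,R]^D\subset Q^*$ with $Q\in\mathcal C$. Cut $U\cap(a+B)$ into boxes of side at most $R'=\min(R,c\sqrt{HR/\theta_Q})$. Over each of them the slab contains a flat slab of thickness $H/2$, and lies in one of thickness $2H$. By (3.3), the error per unit area is $O(H/R'+\theta_Q+H^{-\alpha})$. Therefore
$$|\Delta(a)|\le CR^D(\theta_Q+H/R+H^{-\alpha}).\tag{4.3}$$

*Linearization.* Put $\Delta[\phi]=\sum_B^\pm\big(F_B(\phi)-\int_Bp(\nabla\phi)\big)$, so that $\Delta(a)=\Delta[\psi(a+\cdot)]$ near interior cubes. Applying (4.2) to a plane over a very large box gives $\Delta[P_s]=O(R^D\omega)$. Lemma 4.3 and Taylor's formula for $p$ then give linear functionals $\pi_s$, vanishing on even functions, with
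$$|\Delta[P_s+v]-\pi_s(v)|\le CR^D(\|v\|^2+\omega).\tag{4.4}$$
It follows that, for nearby $s,s'$,
$$|\pi_s(v)|\le CR^D\|v\|,\qquad|\pi_s(v)-\pi_{s'}(v)|\le CR^D\big(|s-s'|+\sqrt\omega\big)\|v\|.\tag{4.5}$$
The first bound uses $|\Delta[\cdot]|\le CR^D$. For the second, scale $v$ to norm $|s-s'|+\sqrt\omega$, and expand $\Delta[P_{s'}+v]-\Delta[P_{s'}]$ by (4.4) at both $s$ and $s'$.

*Summation by parts.* Let $\zeta_Q$ be a smooth partition of unity made of translates of one function, with $\zeta_Q$ supported in $3Q$. By (4.3), cubes that are not interior contribute an acceptable amount to $\sum_Q\int\zeta_Q\Delta$.

For an interior cube, let $s_Q$ be the $\zeta_Q$-weighted mean of $\nabla\psi$, and write $\pi_Q=\pi_{s_Q}$. Taylor's formula gives
$$\psi(a+x)-P_{s_Q}(x)=\psi(a)+\langle\nabla\psi(a)-s_Q,x\rangle+\tfrac12\nabla^2\psi(a)[x,x]+\sum_j\partial_{a_j}\Theta_a^j(x),$$
where
$$\Theta_a^j(x)=x_j\int_0^1(1-y)\big\langle\nabla\psi(a+yx)-\nabla\psi(a),x\big\rangle\,dy,\qquad\|\Theta^j_a\|\le CR\theta_Q.$$
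The left side of the expansion has norm $O(\theta_Q)$. Its constant and quadratic terms are even, and its linear term integrates to zero against $\zeta_Q$. So (4.4) gives
$$\int\zeta_Q\Delta\,da=-\sum_j\int\partial_j\zeta_Q(a)\,\pi_Q(\Theta_a^j)\,da+O\big(R^{2D}(\theta_Q^2+\omega)\big).$$

Sum over the interior cubes. At a point $a$ where only interior cubes contribute, $\sum_Q\partial_j\zeta_Q(a)=0$. We may then subtract a common $\pi_{Q'}$, and (4.5) bounds the integrand by $CR^D(\theta_{Q'}^2+\omega)$. At any other point, (4.5) bounds it by $CR^D\theta_{Q'}$ for a nearby boundary cube $Q'$. This proves the proposition. ∎

### 4.3. Lowering the upper wall

The next lemma reduces bands of variable thickness to slabs, at a local cost.

**Lemma 4.4.** *Let $[\psi,g]$ be a band with $\psi$ regular at $Q$. Suppose that on $Q^*$ we have $\nabla\psi\in[-\frac32,-\frac23]^D$ and $g\le\psi+\tau$, where $\tau\ge H$ and $\theta:=\theta_Q+\tau/R$ is sufficiently small. Then there is a wall $g'$ with $\psi\le g'\le g$, with $g'\le\psi+H$ on $Q$, and with*
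$$F([\psi,g])\le F([\psi,g'])+CR^D(\theta^2+\omega).$$

*Proof.* Let $P$ be the tangent plane of $\psi$ at the centre of $Q$, and let $s$ be its slope. Using cutoff functions supported in $3Q$, construct a wall $\psi'$ such that $\psi'-P$ is $4R$-periodic and
$$\psi'=\psi\text{ on }Q,\qquad\psi'\ge\psi\text{ on }2Q,\qquad\psi'\ge\psi+\tau\text{ on }\partial(2Q).$$
We can arrange that $R^{k-1}|\nabla^k(\psi'-P)|\le C\theta$ for $1\le k\le k_0+2$. Consider the reference slab $[\psi',\psi'+H]$ over a cube made of $M$ period cells, with $M\to\infty$. By Proposition 4.1 and periodicity, its free energy is at least
$$M(4R)^D\big(p(s)-C\theta^2-C\omega-o(1)\big).$$

In each period cell in turn, apply Lemma 3.2 to the reference band and a fresh translated copy of $[\psi,g]$. Take $B$ to be the translate of $2Q$, and $O=\emptyset$. Each copy becomes $[\psi,g']$, where $g'=\min(g,\psi'+H)$ on $2Q$ and $g'=g$ elsewhere.

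The reference band stays within a distance of $P$ that does not depend on $M$. So its final free energy is at most $M(4R)^D(p(s)+o(1))$. Add the $M$ inequalities, divide by $M$, and let $M\to\infty$. ∎

## 5. Lower and upper bounds in Gaussian coordinates

We return to the Gaussian intensity and continue to assume $(\mathrm H_\alpha)$. Fix a small $\eta>0$ and put $\Lambda=\varepsilon^{-\eta}$. In an expression $\Lambda^C$, the exponent depends only on $d$.

Floor integrals are now taken over the ball of radius $dL$. Outside this ball both $m$ and $\lambda$ have mass $O(\varepsilon^{10})$, and we suppress the resulting errors. Inside it, $\ell$ changes by a bounded factor over distances of order $1/L$. Since $D\ge2$,
$$\int\ell^2\,dm\le L^C\varepsilon^2.\tag{5.1}$$

Partition space into *patches*, using a grid of mesh $1/L$ in the first $D$ coordinates. Let $u^0\in E$ be the point whose first $D$ coordinates are the centre of a patch, and suppose $\ell(u^0)\le1$. The *patch coordinates*
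$$x_i=\frac{\Phi(g_i)-\Phi(u_i^0)}{\varphi(u_i^0)\,\ell(u^0)}$$
have Lebesgue intensity. Near $u^0$, within distance $C/L$, this change of coordinates is a dilation composed with a map whose derivative is $I+o(1)$ and whose higher derivatives are $O(L^C)$.

For a surface with unit normal $\nu$, the integral $\int\lambda^{D/d}\Pi(\nu)\,d(\text{area})$ is invariant under changes of the individual coordinates. So, if the graph of $\psi$ over $\Omega\subset E$ becomes the vertical graph of $\tilde\psi$ over $U$, then
$$\varepsilon^D\int_Up(\nabla\tilde\psi)=q_\infty\int_\Omega e^{-D\psi^2/2d}\,\Pi(\mathbf e-\nabla\psi)\,dm\le\int_\Omega(q_\infty-cJ_\psi)\,dm.\tag{5.2}$$

We also record Lemma 3.5 in these coordinates. Let $T\subset E$ be a cube with centre $u$ and side $R'\le L^{-2}$. Suppose that $W|_T$ lies in a slab of thickness $w\le R'$ around the tangent plane at $u$ of a wall $\psi$. Then $\varepsilon^DF(W|_T)\le Cm(T)$ by (F2). If also $w\ge2H_0\ell(u)$, bound the intensity by $\lambda(u)\exp(CLR'-\frac12\min(\psi(u)^2,1))$ and rescale. This gives
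$$\varepsilon^DF(W|_T)\le m(T)\Big(q\big(2w/\ell(u)\big)-cJ_\psi(u)+C\frac w{R'}+CLR'\Big).\tag{5.3}$$

### 5.1. The lower bound

**Lemma 5.1.** *For each fixed $K$, part 2 of Proposition 1.3 holds with error $\varepsilon^{-D}L^C(H^2\varepsilon+H^{-\alpha})$. In particular,*
$$\varepsilon^DG(t)\ge\kappa-L^C(H^2\varepsilon+H^{-\alpha}).\tag{5.4}$$

*Proof.* Put $R=\sqrt\varepsilon$, and use only the patches with $H\ell(u^0)\le R/L$. By (5.1), the others meet $E$ in a set of $m$-measure at most $L^CH^2\varepsilon$.

In each patch used, let $\tilde\psi$ be the wall representing $E$. Let $U$ be the floor box of the patch, with a margin of width $CKH$ removed in patch coordinates. Let $S_j$ be the union of the slabs $[\tilde\psi+(j-1)H,\tilde\psi+jH]|_U$ over these patches. The margins make slabs in different patches incomparable. Their free energies therefore add, and the variance bound follows from (3.1).

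Apply Proposition 4.1 with mesh $R/\ell(u^0)$, after a dilation if $t'\ne t$. Here $\theta_Q\le L^CR$. Boundary cubes occupy a fraction $O(LR)$ of the patch, and the margin occupies a fraction $O(LH\ell)$. So the relative error is at most $L^C(R^2+H^2\ell^2/R^2+H^{-\alpha})$. Now use (5.1) and the equality in (5.2). ∎

### 5.2. Smoothing a band

Define the *deficit* of a set by $\mathcal D(W)=\varepsilon^D(G(t)-F(W))\ge0$. Let $\chi_\rho$ be the $k_1$-fold convolution of the uniform density on a centred cube of side $\rho$ in $E$, where $k_1$ is large in terms of $\eta$.

**Lemma 5.2.** *For every band $W$ and $\varepsilon\le\rho\le\sqrt\varepsilon$, we have $\mathcal D(W*\chi_\rho)\le2\mathcal D(W)+L^C\rho^2$.*

*Proof.* Let $a\in\mathbb R^d$ with $|a|\le\sigma:=L^{-3}$. Completing the square gives $\lambda=\lambda(\cdot+a)^{1-\sigma}\lambda'^{\,\sigma}$, where $\lambda'$ is a translated Gaussian intensity of mass at most $te^{|a|^2/2\sigma^2}$. By (F3), (F2) and (3.1),
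$$F(W)\le(1-\sigma)F(W+a)+\sigma G(t)\big(1+|a|^2/\sigma^2\big).$$
Hence
$$\mathcal D(W+a)\le(1+2\sigma)\mathcal D(W)+C|a|^2/\sigma.\tag{5.5}$$

Up to a displacement $1/t$, convolution with $\chi_\rho$ is a composition of $O(L)$ averages of two translates, by vectors of length $O(\rho)$. Each average is achieved to accuracy $1/t$ by $O(L)$ folds, with shifts of size $O(\rho)$. By (F1), each of these approximations changes $F$ by $O(1)$. Apply Lemma 3.1 and (5.5) at each of the $O(L^2)$ steps. ∎

### 5.3. The upper bound for a smoothed band

**Proposition 5.3.** *Let $\varepsilon\le\rho\le\sqrt\varepsilon$, and let $W=[f,g]$ satisfy $g-f\le\rho/\Lambda^2$. Put $\psi=f*\chi_\rho$ and $\mathcal T(W)=\int_{|f|\le2}(g-f)^2\,dm$. Then*
$$\varepsilon^DF(W*\chi_\rho)\le\kappa-c\mathcal Q(\psi)+\Lambda^C\Big(\frac{\mathcal T(W)+H^2\varepsilon^2}{\rho^2}+H^{-\alpha}\Big).$$

*Proof.* Write $\mathrm{Err}$ for any quantity bounded like the last term, and put $R=\rho/\Lambda$. Note that $L^CR^2=\mathrm{Err}$.

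*Step 1: regularity.* Fix a large constant $C_1$. Taking suprema over the ball of radius $C_1R$ about $u$, define
$$\theta(u)=\sum_{k=2}^{k_0+2}R^{k-1}\sup|\nabla^k\psi|,\qquad\tau(u)=\sup\,(g-f)*\chi_\rho.$$
Then
$$\theta\le\frac C\Lambda,\qquad\int\theta^2\,dm\le\frac C\Lambda\mathcal Q(\psi)+\varepsilon^{10},\qquad\int_{|\psi|\le1}\tau^2\,dm\le C\mathcal T(W).\tag{5.6}$$
The first bound follows from $|\nabla^k\psi|\le C\rho^{1-k}$ for $1\le k\le k_1$. The third follows from the Cauchy–Schwarz inequality.

For the second, work on a ball of radius $R_1=\sqrt\Lambda R$. There $\nabla\psi$ is within $C\Lambda^{-(k_1-1)/2}$ of a polynomial of bounded degree. By equivalence of norms on such polynomials, $R_1^{k-1}|\nabla^k\psi|$ is at most a constant times the root mean square of $\nabla\psi$ on the ball, plus $C\Lambda^{-(k_1-1)/2}$. Replacing $R_1$ by $R$ gains a factor $\Lambda^{-1/2}$.

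*Step 2: the bad set.* For a small constant $c_0$, let
$$X=\{u:\ |\nabla\psi(u)|\ge c_0\ \text{ or }\ |\psi(u)|\ge1/L\ \text{ or }\ H\ell(u)\ge R/\Lambda\}.$$
Let $X^+$ be its neighbourhood of radius $3C_1R$. At each point of $X^+$, one of the three inequalities holds up to a factor $2$. So (5.1) gives
$$m(X^+)\le CL^2\mathcal Q(\psi)+\mathrm{Err}.\tag{5.7}$$

*Step 3: the good part.* In each patch take a grid of mesh $R/\ell(u^0)$. Keep a cube $Q$ meeting the patch if some point of the graph of $\psi$ over $Q$ has Gaussian floor position farther than $C_1R$ from $X$. By the implicit function theorem, the surface over $Q^*$ is then the graph of a regular wall $\tilde\psi$. Its slopes are close to $-1$, and $\theta_Q\le C\theta+L^CR$. The band has vertical thickness at most $C\tau/\ell$ there.

Let $U$ be the part of the floor of the patch covered by kept cubes. Let $\Omega\subset E$ be the set of Gaussian floor positions of the surface over all the sets $U$. Then $E\setminus\Omega\subset X^+$.

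Apply Lemma 4.4 at every kept cube, which only shrinks the band. Split off the parts over the sets $U$ by subadditivity, and bound them by Proposition 4.1 and (5.2). Their contribution to $\varepsilon^DF$, including the cost of Lemma 4.4, is at most
$$\int_\Omega(q_\infty-cJ_\psi)\,dm+C\int_{|\psi|\le1}\Big(\theta^2+L^CR^2+\frac{\tau^2+H^2\ell^2}{R^2}+H^{-\alpha}\Big)dm,$$
plus the boundary terms. The latter are bounded by the integral of $C(\theta+L^CR+H\ell/R)$ over the boundary cubes, which are of two kinds.

* Those near a discarded cube lie over $X^+$. They contribute at most $L^C\Lambda^{-1}m(X^+)$.
* The others lie within $CR$ of the boundary of a patch. Under a uniform random translation of the patch grid, a given point does so with probability $O(LR)$. For a suitable translation they therefore contribute at most $C\int\theta^2dm+\mathrm{Err}$, by the arithmetic–geometric mean inequality.

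*Step 4: the remaining part.* Any point of the band not yet counted has floor position within $CR/\Lambda$ of $E\setminus\Omega$. Cover these positions by cubes of a grid of mesh $R'=R/\sqrt\Lambda$. A ball of radius $R$ meets boundedly many of the smooth faces bounding $\Omega$. So these cubes overlap $\Omega$ in measure at most $C\Lambda^{-1/2}m(X^+)$.

Apply (5.3) with $w=CR/\Lambda$. On the cubes where $H\ell\ge R/\Lambda$, use the bound $Cm(T)$ instead; these contribute $\mathrm{Err}$. Since $J_\psi$ varies by $O(1/\Lambda)$ on each cube, the total is at most
$$\int_{E\setminus\Omega}(q_\infty-cJ_\psi)\,dm+C\Lambda^{-1/2}m(X^+)+\mathrm{Err}.$$

Add Steps 3 and 4. By (5.1), (5.6) and (5.7), the errors sum to $o(1)\mathcal Q(\psi)+\mathrm{Err}$. ∎

## 6. Fluctuations and the proof of Proposition 1.3

Classify the antichains in $[-L,L]^d$ by rounding $h_A$ to multiples of $\sqrt\varepsilon$ on a grid of mesh $\sqrt\varepsilon$. There are at most $\exp(L^C\varepsilon^{-D/2})$ classes. The infimum and supremum of $h_A$ over a class define a *coarse band* $W_0=[f_0,g_0]$. Its thickness is $O(\sqrt\varepsilon)$, and is zero outside the projection of the box. Since $F([-L,L]^d)\ge G(t)-1$,
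$$\text{some coarse band has }\mathcal D(W_0)\le L^C\varepsilon.\tag{6.1}$$

Fix any coarse band and put $\mathcal D_0=\mathcal D(W_0)$. Sample $A$ from $\mathbb P_{W_0}$, and write $h=\max(h_A^-,f_0)$ and $h^+=\min(h_A^+,g_0)$.

### 6.1. Tails of height differences

**Lemma 6.1.** *Let $|u|\le dL$, $|u-u'|\le\sqrt\varepsilon$ and $|f_0(u)|\le3$. Then $Z=h(u')-h(u)$ satisfies*
$$\mathbb P_{W_0}\Big(|Z-\mathbb EZ|>L^4\big(\sqrt{\operatorname{Var}Z}+\ell(u)\big)\Big)\le e^{-cL^2}.$$

*Proof.* Suppose $h^+(u)-h(u)\ge L\ell(u)$. Then some box of side $cL\ell(u)$ in $W_0$, from a fixed list of at most $C/\varepsilon$ boxes, contains no point of $A$ and is incomparable with $A$. By (F4) and (F2), this has probability at most $e^{-cL^D}$ for each box. Hence $\mathbb E(h^+-h)\le CL\ell(u)$ at both $u$ and $u'$.

Put $g^0=u+f_0(u)\mathbf e$, and apply the map $g_i\mapsto g_i^0+(\Phi(g_i)-\Phi(g_i^0))/\varphi(g_i^0)$. The intensity becomes constant and $W_0$ becomes a bounded band. The values at $u$ and $u'$ of all the walls involved change by $O(L\varepsilon)$. We may therefore work in the diagonal frame of the new coordinates, keeping the same notation.

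Consider the convex set of pairs $(a,b)$ with $a\ge f_0(u)$, $b\le g_0(u')$ and $b-a\le\mathcal L(u'-u)$. For such a pair, the event $\{h(u)\le a,\ h^+(u')\ge b\}$ says that $A$ lies in the band
$$\big[\max\big(f_0,\ b-\mathcal L(u'-\cdot)\big),\ \min\big(g_0,\ a+\mathcal L(\cdot-u)\big)\big].$$
The lower wall is convex in $b$ and the upper wall is concave in $a$. So the probability of the event is log-concave in $(a,b)$, by Lemma 3.3.

Marginals of log-concave functions are log-concave [Pr]. Put $Y=h^+(u')-h(u)$. Integrating over $a$ with $b=a+y$ shows that $\mathbb E(Y-y)_+$ is log-concave for $y\le\mathcal L(u'-u)$.

Let $\sigma=\mathbb E|Y-\mathbb EY|+\ell(u)$. The function $\mathbb E(Y-y)_+$ is at least $\sigma$ at $y=\mathbb EY-\sigma$, and at most $\sigma/2$ at $y=\mathbb EY$. It is therefore at most $2^{-k}\sigma$ at $y=\mathbb EY+k\sigma$, as long as $y\le\mathcal L(u'-u)$. Since $Z\le\min(Y,\mathcal L(u'-u))$,
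$$\mathbb P\big(Z>\mathbb EY+(k+1)\sigma\big)\le2^{-k}.$$
Take $k=\lceil L^2\rceil$ and use $\mathbb E|Y-Z|\le CL\ell(u)$. Exchanging $u$ and $u'$ gives the other tail. ∎

### 6.2. Induction on the scale

Define
$$V(r)=\sup_{|y|\le r}\int\operatorname{Var}\big(h(u+y)-h(u)\big)\,dm(u).$$
Apply Lemma 6.1 to all pairs in a net of mesh $\varepsilon^2$, and extend by the Lipschitz property. This gives an event $\mathcal G$, of probability at least $1-\varepsilon^{10}$, on which the deviation bound of the lemma holds up to a constant factor for all admissible pairs.

For $\varepsilon\le r\le\sqrt\varepsilon$, take a grid of mesh $r/\sqrt D$ and let $\bar u$ be the grid point nearest to $u$. By averaging over translations of the grid, we may assume that $\int\operatorname{Var}(h(u)-h(\bar u))\,dm\le V(r)$. Split $\mathcal G$ into classes according to the integers $\lfloor h(\bar u)/\varepsilon\rfloor$. There are at most $\exp(L^Cr^{-D})$ classes.

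Let $p_j$ be the probability of the $j$th class, and let $W_j$ be the band between the infimum and the supremum of $h$ over that class. Then $W_j$ has thickness $O(r)$, and
$$\mathcal T(W_j)\le L^C\big(V(r)+\varepsilon^2\big),\qquad\sum_jp_j\mathcal D(W_j)\le\mathcal D_0+L^C(\varepsilon/r)^D.\tag{6.2}$$
The first bound uses $\mathcal G$ and (5.1). The second follows from $p_j\le e^{F(W_j)-F(W_0)}$ and the bound on the number of classes.

**Lemma 6.2.** *Assume $(\mathrm H_\alpha)$ and fix $\delta>0$. If $\eta$ is small enough, then for large $t$ and $\varepsilon\le r\le\sqrt\varepsilon$,*
$$V(r)\le\varepsilon^{-\delta}\big(H^2\varepsilon^2+r^2(H^{-\alpha}+\mathcal D_0)\big),\tag{6.3}$$
$$\big(\varepsilon^DG(t)-\kappa\big)_++\mathbb E\,\mathcal Q(h*\chi_{\sqrt\varepsilon})\le\varepsilon^{-\delta}\big(H^2\varepsilon+H^{-\alpha}+\mathcal D_0\big).\tag{6.4}$$

*Proof.* Let $\Lambda^3r\le\rho\le\sqrt\varepsilon$. Write $h_\rho=h*\chi_\rho$, and let $\psi_j$ be the lower wall of $W_j*\chi_\rho$. On the $j$th class,
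$$\mathcal Q(h_\rho)\le C\mathcal Q(\psi_j)+C\mathcal T(W_j)/\rho^2.$$
Indeed, where $|\psi_j|\le1$ we bound $\nabla(h_\rho-\psi_j)$ by the convolution of the thickness with $|\nabla\chi_\rho|$. Elsewhere $J_{h_\rho}\le C\le CJ_{\psi_j}$.

Apply Lemma 5.2 and Proposition 5.3 to each $W_j$, and average using (6.2). Together with (5.4), this gives
$$\big(\varepsilon^DG(t)-\kappa\big)_++\mathbb E\,\mathcal Q(h_\rho)\le\Lambda^C\Big(\frac{V(r)+H^2\varepsilon^2}{\rho^2}+H^{-\alpha}+\frac{\varepsilon^2}{r^2}+\mathcal D_0\Big).\tag{6.5}$$

We claim that, for $r\le r'\le\sqrt\varepsilon$,
$$V(r')\le\Lambda^C\Big(V(r)+H^2\varepsilon^2+r'^2\Big(H^{-\alpha}+\frac{\varepsilon^2}{r^2}+\mathcal D_0\Big)\Big).\tag{6.6}$$
For $r'\le C\Lambda^3r$ this follows from the triangle inequality. Otherwise put $z=h-\mathbb Eh$ and $z_\rho=z*\chi_\rho$, and take norms in $L^2(\mathbb P_{W_0}\otimes m)$. The kernel $\chi_{2\rho}$ is an average of translates of $\chi_\rho$ by $O(\rho)$. Hence
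$$\|z-z_{\Lambda^3r}\|^2\le CV(C\Lambda^3r),\qquad\|z_\rho-z_{2\rho}\|^2+\sup_{|y|\le2\rho}\|z_\rho(\cdot+y)-z_\rho\|^2\le C\rho^2\,\mathbb E\,\mathcal Q(h_\rho).$$
Sum over the $O(L)$ dyadic scales between $\Lambda^3r$ and $r'$, using (6.5). This proves (6.6).

Start from $V(\varepsilon)\le C\varepsilon^2$, and reach $r$ by $k$ applications of (6.6), each with ratio of scales at most $\varepsilon^{-1/2k}$. We obtain (6.3) with prefactor $\Lambda^{Ck}\varepsilon^{-1/k}$. Choose $k$ large and then $\eta$ small. Finally, (6.4) follows from (6.5) with $\rho=\sqrt\varepsilon$ and $r=\rho/\Lambda^3$, using (6.3) with a smaller $\delta$. ∎

### 6.3. Induction on the confinement exponent

**Lemma 6.3.** *For $\alpha\ge1$, statement $(\mathrm H_\alpha)$ implies $(\mathrm H_{\alpha+1})$.*

*Proof.* Let $N$ be large, and put
$$\varepsilon=N^{-20D},\qquad r=N\varepsilon,\qquad H=N^{2/(\alpha+2)}.$$
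Then $r^2H^{-\alpha}=H^2\varepsilon^2$. Take a coarse band as in (6.1). By (6.2) and (6.3), there is a band $W$ of thickness $O(N\varepsilon)$ with
$$\mathcal T(W)\le\varepsilon^{-\delta}H^2\varepsilon^2,\qquad\mathcal D(W)\le L^CN^{-D}.$$
By Lemma 5.2, the band $W'=W*\chi_{\sqrt\varepsilon}$ also has deficit at most $L^CN^{-D}$. Taking thickness $\varepsilon^{-1/3}$ in (5.4), we deduce that
$$\varepsilon^DF(W')\ge\kappa-L^CN^{-D}.$$

To bound $F(W')$ from above, tile $E$ by cubes of side $\varepsilon^{0.8}$. Over each cube, the lower wall $\psi$ of $W'$ is within $O(\varepsilon^{1.1})$ of its tangent plane. The cubes where $\ell>\varepsilon^{0.9}$ contribute at most $L^C\varepsilon^{0.2}$, by (5.1). On the others, (5.3) applies with error $O(\varepsilon^{0.1})$.

Put $H_1=\varepsilon^{-\delta}H$. By the bound on $\mathcal T(W)$ and Markov's inequality, at least half of the cubes in the unit ball either have $|\psi|\ge\frac12$ or allow $2w/\ell\le H_1$ in (5.3). Therefore
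$$\varepsilon^DF(W')\le\kappa-c\big(q_\infty-q(H_1)\big)+C\varepsilon^{0.1}.$$
Comparing the two bounds gives $q_\infty-q(H_1)\le L^CN^{-D}$, where $H_1=N^{2/(\alpha+2)+20D\delta}$. Since $D\ge2$, this is $O(H_1^{-\alpha-1})$ when $\delta$ is small. As $N$ varies, $H_1$ takes all large values. ∎

*Proof of Proposition 1.3.* By Lemmas 3.4 and 6.3, statement $(\mathrm H_\alpha)$ holds for every $\alpha$. Take $H=\varepsilon^{-\delta/8}$ and $\alpha=8/\delta$, and use (6.4) with $\delta/2$ in place of $\delta$.

Part 2 is Lemma 5.1. Part 1 follows from (6.4) and (6.1).

For part 3, the coarse bands with deficit greater than $\varepsilon^{1-2\delta}$ have total weight at most $\exp(G(t)-\varepsilon^{1-D-\delta})$. In any other coarse band, (6.4) gives a realization of $h$ for which $\psi=h*\chi_{\sqrt\varepsilon}$ has $\mathcal Q(\psi)\le\varepsilon^{1-3\delta}$. This $\psi$ is within $C\sqrt\varepsilon$ of every wall in the band. ∎

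## 7. Applications and open questions

### 7.1. Permutons and enumeration

Let $\mathcal C_{n,K}$ be the set of $d$-permutations of size $n$ avoiding the increasing pattern of size $K+1$, and put $\beta_d'=\exp(\beta_d-\frac1{d-1})$. Let $\mu^*$ be the image of $m/m(E)$ under $\Phi$, which is the limiting permuton of [EP]. The following corollary contains [EP, Conjecture 6.11].

**Corollary 7.1.** *For all $d\ge3$, $K\ge1$ and $\delta>0$,*
$$|\mathcal C_{n,K}|=(n!)^{d-1-\frac1{d-1}}\big(\beta_d'K^{\frac d{d-1}}\big)^n\exp\big(O(n^{1-\frac1{d-1}+\delta})\big),$$
*and the permuton of a uniform element of $\mathcal C_{n,K}$ converges in probability to $\mu^*$. In particular, the weak Bruhat order on $\mathfrak S_n$ has $(n!)^{3/2}(\beta_3')^n\exp(O(n^{1/2+\delta}))$ intervals.*

*Proof.* The count follows from Theorem 1.1 and Stirling's formula.

Fix a continuous test function bounded by $1$. Suppose that its average over a sample with no chain of $K+1$ points differs from its $\mu^*$-integral by more than $\gamma$. Split the sample into $K$ antichains, of sizes $n_1,\dots,n_K$. One of them has at least $\gamma n/4K$ points and deviates by more than $\gamma/2$.

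By [EP, Theorem 2.1], such a deviation is exponentially unlikely for a uniform antichain. There are $K^n$ ways to split the labels, and $\prod_ja_{n_j}\le(n/K)^{-n/D}e^{\beta_dn+o(n)}$. So the event has probability at most $a_{n,K}e^{-cn+o(n)}$, and the conditioned empirical measure converges to $\mu^*$.

The conditioning depends only on ranks, so the sorted coordinates remain uniform order statistics. Replacing coordinates by normalized ranks therefore moves all points by $o(1)$ in probability. ∎

### 7.2. Open questions

In Section 5, the error $\varepsilon^2/R^2$ from cutting and the error $R^2$ from curvature balance at $R=\sqrt\varepsilon$. This is where the method stops. We have no matching lower bound on the remainder, and we do not claim that the exponents in Theorem 1.2 are optimal.

**Question 7.2.** Can the factor $n^\delta$ in Theorem 1.1 be removed? Is the remainder in fact at most $n^{1-2/(d-1)+o(1)}$, as a formal expansion in the gradient of the density suggests?
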